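\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\allowdisplaybreaks
\title{On short proofs of $q$-series identities for false theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the $q$-series identities of Jennings-Shaffer and Milas for false theta functions and related modular series. Their sums with ``double poles'', including those in the conjecture of C\'ordova and Shao, are entries of the powers of one symmetric operator, which we diagonalize with a single use of Euler's identity. No Bailey pair or series transformation is needed. We also obtain their identities for characters of vertex operator superalgebras, all at once, from a telescoping sum.
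\end{abstract}

\maketitle

\section{Introduction}

Changing the signs of half of the terms of a theta function produces a false theta function. Such series occur in the characters of vertex algebras, in quantum invariants of knots, and in superconformal indices, and in these settings they often come with $q$-hypergeometric expansions. A classical example is
\begin{equation}\label{classical}
\sum_{n\ge0}\frac{q^n}{(q)_n^2}=\frac{1}{(q)_\infty^2}\sum_{n\in\Z}{\rm sgn}(n)q^{2n^2+n}.
\end{equation}
Here $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, while ${\rm sgn}(n)$ is $1$ for $n\ge0$ and $-1$ for $n<0$.

C. Jennings-Shaffer and A. Milas extended \eqref{classical} to any number of summation variables.

\begin{theorem}[{\cite[Theorem 5.4]{JM}}]\label{main}
For $k\in\N$, we have
\begin{multline}\label{EqMain}
\sum_{n_1,\dotsc,n_k\ge0}
\frac{q^{n_1n_2+n_2n_3+\dotsb+n_{k-1}n_k+n_1+\dotsb+n_k}}{(q)_{n_1}^2\dotsm(q)_{n_k}^2}\\
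=\frac{1}{(q)_\infty^{k+1}}\left(\sum_{n\ge0}+(-1)^k\sum_{n<0}\right)(-1)^{n(k+1)}q^{\frac{(k+3)n^2+(k+1)n}{2}}.
\end{multline}
\end{theorem}

For odd $k$ the series on the right is a false theta function, and this is \cite[Theorem 5.1]{JM}. For even $k$ the series equals $(q,q^{k+2},q^{k+3};q^{k+3})_\infty$ by the Jacobi triple product. This is \cite[Theorem 5.2]{JM}, which had been conjectured by C. C\'ordova and S.-H. Shao \cite{CS}.

The proofs of the full theorem that we know of all pass through the Bailey machinery. In \cite{JM}, the left-hand side is expanded into a $2k$-fold sum and reduced to an alternating $k$-fold sum, which is evaluated with the Bailey chain and Slater's pair $B(3)$. The sequel \cite{JM2} reaches the same chain and pair through the pentagon identity for the quantum dilogarithm and Heine's transformations. S. Kanade, A. Milas, and M. Russell \cite{KMR} extend that method, and also reprove special cases by hypergeometric summation.

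The other main results of \cite{JM} are identities for characters of the $N=1$ super-singlet and super-triplet algebras. They are proved there with the Bailey lattice and a Bailey pair coming from a ${}_6\phi_5$ summation. Analogous identities without the fermionic factor were proved by O. Warnaar \cite{W}, using G. Andrews' evaluation of the Andrews-Gordon multi-sum.

The purpose of this paper is to prove, with Euler's two expansions as the only input from $q$-series:
\begin{itemize}
\item[(I)] The shifted false theta identities \cite[Propositions 3.1 and 3.2]{JM}.
\item[(II)] The modular identities \cite[Theorems 4.2, 4.4, and 4.5]{JM}.
\item[(III)] Theorem \ref{main}.
\end{itemize}
Our main contribution is the proof of (III). We now describe the arguments and their sources.

In Section 2, we recall Euler's identities and derive two classical sums from them. In Section 3, we show that the difference of two consecutive multi-sums in (I) has only two terms. The devices used there are known. Iterating \eqref{inner} below is the mechanism behind the Bailey chain, as in the work of D. Bressoud \cite{Br} and P. Paule \cite{P}, and two-term relations in the spirit of \eqref{reflect} take the place of the Bailey lattice in \cite{ASW,DJK,P}. The saving comes from applying them to the difference, so that no Bailey pair has to be found or verified, and all cases are treated together. In Section 4, we deduce (II) by summing over the shift, as in \cite{JM}.

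In Section 5, which is independent of Sections 3 and 4, we prove Theorem \ref{main}. Up to a power of $(q)_\infty$, the multi-sum is an entry of $T^{k+1}$, where $T$ is a symmetric operator sending $x^a$ to $(qx)_a$. The right-hand side of \eqref{EqMain} is the spectral expansion of this entry. The eigenvalues are read off from leading coefficients, and their weights come from a telescoping sum. We never need a formula for the eigenfunctions.

It is a standard principle that a symmetric operator preserving degrees is diagonalized by orthogonal polynomials (see \cite{DKS}, and \cite{OS} for examples with little $q$-Jacobi polynomials). J. Fulman \cite{F} proved the Rogers-Ramanujan identities by diagonalizing a Markov chain, and their connection with little $q$-Jacobi polynomials goes back to Andrews and R. Askey \cite{AA}. More recently, orthogonal polynomials were used in \cite{CTW} to build a conjugate Bailey pair for a related superconformal index. We have not seen the argument of Section 5 in the literature. We end in Section 6 with two further consequences of the proofs.

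\section{Euler's identities and Cauchy's sum}

All of the identities in (I)--(III) concern power series in $q^{\frac12}$ that converge in the unit disc, so we may assume $0<q<1$. We set $1/(q)_n:=0$ for $n<0$. Euler's identities \cite[(II.1) and (II.2)]{GR} are
\begin{equation}\label{euler}
\sum_{n\ge0}\frac{z^n}{(q)_n}=\frac1{(z)_\infty}\quad(|z|<1),
\qquad\qquad
\sum_{n\ge0}\frac{q^{\binom n2}z^n}{(q)_n}=(-z)_\infty.
\end{equation}
Section 5 uses only the first of these, and the reader may turn to it now.

For (I) and (II) we need Cauchy's ${}_1\phi_1$ sum \cite[(II.5)]{GR}. We include its proof.

\begin{lemma}\label{cauchy}
For $c,z\in\mathbb C$,
\[
\sum_{n\ge0}\frac{q^{\binom n2}(cq^n)_\infty}{(q)_n}\prod_{j=0}^{n-1}(z+cq^j)=(-z)_\infty.
\]
\end{lemma}
\begin{proof}
Call the summand $t_n(c)$ and set $t_{-1}:=0$. Writing $z+c=(z+cq^n)+c(1-q^n)$ gives
\[
t_n(c)=(1-cq^n)\,t_n(cq)+cq^{n-1}t_{n-1}(cq),
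\]
which also holds for $n=0$. Thus $\sum_n t_n(c)$ is unchanged by $c\mapsto cq$. Being continuous in $c$, it equals its value at $c=0$, which is $(-z)_\infty$ by \eqref{euler}.
\end{proof}

Fix $\epsilon\in\{0,\frac12\}$. For integers $\ell$ and $m\ge0$, we let
\[
e_\ell(m):=\frac{q^{\ell^2}}{(q)_{m-\ell}(q)_{m+\ell}},\qquad
P:=\frac{(-q^{\frac12+\epsilon})_\infty}{(q)_\infty},\qquad
\chi(\ell):=\begin{cases}1&\text{if }\epsilon=0,\\ q^{\frac\ell2}+q^{-\frac\ell2}&\text{if }\epsilon=\frac12.\end{cases}
\]

\begin{lemma}\label{twosums}
Suppose $\ell,M\in\Z$ and $M\ge0$. Then
\begin{align}
\sum_{m\ge0}\frac{q^{m^2}}{(q)_{M-m}}\,e_\ell(m)&=q^{\ell^2}e_\ell(M),\label{inner}\\
\sum_{m\ge0}(-q^{\frac12+\epsilon})_m\,q^{\frac{m^2}2-\epsilon m}\,e_\ell(m)&=P\chi(\ell)\,q^{\frac{3\ell^2}2}.\label{outer}
\end{align}
\end{lemma}
\begin{proof}
Everything is even in $\ell$, so we take $\ell\ge0$. With $c=q^{2\ell+1}$ and $m=n+\ell$, Lemma \ref{cauchy} reads
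\begin{equation}\label{special}
\sum_{m\ge\ell}w_m\,e_\ell(m)=q^{\ell^2}\frac{(-z)_\infty}{(q)_\infty},
\qquad
w_m:=\prod_{j=0}^{m-\ell-1}q^j\left(z+q^{2\ell+1+j}\right).
\end{equation}
Both sides of \eqref{inner} vanish if $M<\ell$. Otherwise we take $z=-q^{M+\ell+1}$, for which $w_m=q^{m^2-\ell^2}(q)_{M-\ell}/(q)_{M-m}$, and \eqref{inner} follows. For \eqref{outer} we take $z=q^{\ell+\frac12-\epsilon}$, for which
\[
w_m=q^{\frac{m^2-\ell^2}2-\epsilon(m-\ell)}\frac{(-q^{\frac12+\epsilon})_m}{(-q^{\frac12+\epsilon})_\ell},
\qquad
q^{-\epsilon\ell}(-q^{\frac12+\epsilon})_\ell\,\frac{(-z)_\infty}{(q)_\infty}=P\chi(\ell).\qedhere
\]
\end{proof}

\section{Shifted False Theta Identities}

In this section and the next, $k\ge1$ and $0\le i\le k$ are integers. For $n,\ell\in\Z$, we let
\begin{align*}
\theta(n)&:=\chi(n)\,q^{(k+\frac12)n^2+in},\\
F_\ell&:=\sum_{m_1\ge\dotsb\ge m_k\ge0}
\frac{(-q^{\frac12+\epsilon})_{m_1}\,q^{\frac{m_1^2}2-\epsilon m_1+m_2^2+\dotsb+m_k^2+m_{k-i+1}+\dotsb+m_k}}
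{(q)_{m_1-m_2}\dotsm(q)_{m_{k-1}-m_k}}\,e_\ell(m_k).
\end{align*}
The Pochhammer factors are bounded, so $F_\ell$ converges and is $O(q^{\ell^2})$ as $|\ell|\to\infty$.

\begin{proposition}\label{shifted}
For $\ell\in\Z$,
\[
F_\ell=P\left(\sum_{n\ge|\ell|}-\sum_{n\le-|\ell|-1}\right)\theta(n).
\]
\end{proposition}
\begin{proof}
Put $r:=-\ell-1$, so that $e_r=e_{\ell+1}$ and $r^2+r=\ell^2+\ell$. The right-hand side of
\[
(q^\ell-q^m)\,e_\ell(m)=\frac{q^{\ell^2+\ell}}{(q)_{m+r}(q)_{m+\ell}}
\]
is symmetric in $\ell$ and $r$. Hence so is the left-hand side, that is,
\begin{equation}\label{reflect}
q^m\bigl(e_\ell(m)-e_r(m)\bigr)=q^\ell e_\ell(m)-q^re_r(m).
\end{equation}
Together with \eqref{inner}, this gives
\begin{equation}\label{linear}
\sum_{m\ge0}\frac{q^{m^2+m}}{(q)_{M-m}}\bigl(e_\ell(m)-e_r(m)\bigr)=q^{\ell^2+\ell}\bigl(e_\ell(M)-e_r(M)\bigr).
\end{equation}

We now evaluate $F_\ell-F_r$ by summing over $m_k,m_{k-1},\dotsc,m_1$ in turn. If $i<k$, we use \eqref{linear} for the first $i$ sums, \eqref{inner} for the next $k-i-1$, and \eqref{outer} for the last. If $i=k$, we use \eqref{linear} for the first $k-1$ sums, and \eqref{reflect} followed by \eqref{outer} for the last. In both cases the result is
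\[
F_\ell-F_{\ell+1}=F_\ell-F_r=P\bigl(\theta(\ell)-\theta(-\ell-1)\bigr).
\]
Since $F_\ell=F_{|\ell|}=\sum_{n\ge|\ell|}(F_n-F_{n+1})$, the proposition follows.
\end{proof}

\begin{remark}
Substitute $m_j=n_j+\dotsb+n_k+\ell$ and divide by $q^{(k+\frac12)\ell^2+(i-\epsilon)\ell}$. This gives \cite[Proposition 3.1]{JM} for $\epsilon=0$ and \cite[Proposition 3.2]{JM} for $\epsilon=\frac12$. When $\epsilon=\frac12$ and $i=k$, we have
\begin{equation}\label{ramond}
\theta(n)=q^{(k+\frac12)n^2+(k-\frac12)n}+q^{(k+\frac12)(n^2+n)}.
\end{equation}
The second term is invariant under $n\mapsto-n-1$, so it cancels. This is the simplified form of that case stated in \cite{JM}.
\end{remark}

\section{Modular Identities}

Following \cite{JM}, let $A^{-1}$ be the symmetric $(k+1)\times(k+1)$ matrix whose entries for $s\le t$ are
\[
(A^{-1})_{s,t}=
\begin{cases}
2s-1&\text{if }t\le k-1,\\
\frac{2s-1}2&\text{if }s\le k-1<t,\\
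\frac{2k+1}4&\text{if }s=t\ge k,\\
\frac{2k-3}4&\text{if }(s,t)=(k,k+1).
\end{cases}
\]
For ${\bf n}=(n_1,\dotsc,n_{k+1})$, we let
\[
L({\bf n}):=\sum_{j=1}^{k-1}\bigl(\max(j-k+i,0)-\epsilon\bigr)n_j+\frac{i-\epsilon}2(n_k+n_{k+1}).
\]

\begin{theorem}\label{modular}
Suppose $k\in\N$, $0\le i\le k$, and $\epsilon\in\{0,\frac12\}$. Then
\[
\sum_{\substack{n_1,\dotsc,n_{k+1}\ge0\\ n_k\equiv n_{k+1}\ ({\rm mod}\ 2)}}
\frac{q^{\frac12{\bf n}A^{-1}{\bf n}^T+L({\bf n})}\,(-q^{\frac12+\epsilon})_{n_1+\dotsb+n_{k-1}+\frac{n_k+n_{k+1}}2}}
{(q)_{n_1}\dotsm(q)_{n_{k+1}}}
=P\sum_{n\in\Z}(2n+1)\theta(n).
\]
\end{theorem}
\begin{proof}
Put $\ell=\frac12(n_{k+1}-n_k)$ and $m_j=n_j+\dotsb+n_{k-1}+\frac12(n_k+n_{k+1})$ for $1\le j\le k$. This is a bijection onto the integer tuples with $m_1\ge\dotsb\ge m_k\ge|\ell|$. Comparing coefficients, we have
\[
\tfrac12{\bf n}A^{-1}{\bf n}^T=\tfrac12m_1^2+m_2^2+\dotsb+m_k^2+\ell^2,
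\qquad
L({\bf n})=-\epsilon m_1+m_{k-i+1}+\dotsb+m_k.
\]
Thus the left-hand side is $\sum_{\ell\in\Z}F_\ell$. For $n\ge0$ there are $2n+1$ integers $\ell$ with $|\ell|\le n$, so Proposition \ref{shifted} gives
\[
\sum_{\ell\in\Z}F_\ell=P\sum_{n\ge0}(2n+1)\bigl(\theta(n)-\theta(-n-1)\bigr)=P\sum_{n\in\Z}(2n+1)\theta(n).\qedhere
\]
\end{proof}

\begin{remark}
The case $\epsilon=0$ is \cite[Theorem 4.2]{JM}. The case $\epsilon=\frac12$ is \cite[Theorem 4.5]{JM}, where for $i=0$ the sum $n_1+\dotsb+n_{k-i}$ in the printed exponent should be read as ending at $n_{k-1}$. For $\epsilon=\frac12$ and $i=k$, the second term of \eqref{ramond} again cancels, and we obtain \cite[Theorem 4.4]{JM}.
\end{remark}

\section{Identities with Double Poles}

Let $H$ be the Hilbert space of real functions on $\{1,q,q^2,\dotsc\}$ that have finite norm for the inner product
\[
\langle f,g\rangle:=\sum_{m\ge0}q^mf(q^m)g(q^m).
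\]
A polynomial is determined by its values at the points $q^m$, so we regard $\mathbb R[x]$ as a subspace of $H$. It is dense, since by the Weierstrass approximation theorem every finitely supported function in $H$ is a uniform limit of polynomials. Gram-Schmidt therefore gives an orthonormal basis $p_0,p_1,\dotsc$ of $H$, where $p_n$ is a polynomial of degree $n$.

We define an operator on $H$ by
\[
(Tf)(q^m):=\sum_{n\ge0}K(m,n)\,q^nf(q^n),
\qquad
K(m,n):=\frac{(q)_\infty\,q^{mn}}{(q)_m(q)_n}.
\]
The kernel $K$ is bounded and symmetric, and $\sum_n q^n$ is finite, so $T$ is bounded and self-adjoint.

\begin{lemma}\label{spectrum}
For $n\ge0$, let $\lambda_n:=(-1)^nq^{\frac{n(n+1)}2}$. Then
\[
Tp_n=\lambda_np_n,\qquad\qquad p_n(1)^2=q^{n^2}-q^{(n+1)^2}.
\]
\end{lemma}
\begin{proof}
By the first identity in \eqref{euler}, the value of $T(x^a)$ at $q^m$ is $(q^{m+1})_\infty/(q^{m+a+1})_\infty$. That is,
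\begin{equation}\label{monomial}
T(x^a)=(1-qx)(1-q^2x)\dotsm(1-q^ax)\qquad(a\ge0).
\end{equation}
So $T$ preserves the degree of a polynomial, and in degree $n$ it multiplies the leading coefficient by $\lambda_n$. If $\deg f<n$, then $\langle Tp_n,f\rangle=\langle p_n,Tf\rangle=0$. Hence $Tp_n=\lambda_np_n$.

From \eqref{monomial} and linearity, every polynomial $f$ satisfies $(Tf)(0)=f(1)$ and $(Tf)(q^{-1})=f(0)$. Taking $f=p_n$, we find that
\begin{equation}\label{ratio}
p_n(1)=\lambda_np_n(0)=\lambda_n^2\,p_n(q^{-1}).
\end{equation}
Next, $\langle p_n(cx),p_n(x)\rangle=c^n$ for real $c$, because $p_n(cx)-c^np_n(x)$ has degree less than $n$. Using this with $c=q^{-1}$ and $c=q$ in a telescoping sum, we have
\begin{align}
p_n(1)p_n(q^{-1})
&=\sum_{m\ge0}q^mp_n(q^m)p_n(q^{m-1})-\sum_{m\ge0}q^{m+1}p_n(q^{m+1})p_n(q^m)\nonumber\\
&=q^{-n}-q^{n+1}.\label{product}
\end{align}
By \eqref{ratio} and \eqref{product}, $p_n(1)^2=q^{n^2+n}(q^{-n}-q^{n+1})$, as claimed.
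\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta\in H$ be the indicator function of the point $1$, so that $\langle f,\delta\rangle=f(1)$. By the definition of $T$,
\[
\langle T^{k+1}\delta,\delta\rangle
=\sum_{n_1,\dotsc,n_k\ge0}K(0,n_1)K(n_1,n_2)\dotsm K(n_k,0)\,q^{n_1+\dotsb+n_k},
\]
which is $(q)_\infty^{k+1}$ times the left-hand side of \eqref{EqMain}. On the other hand, $\delta=\sum_np_n(1)p_n$, so Lemma \ref{spectrum} gives
\[
\langle T^{k+1}\delta,\delta\rangle=\sum_{n\ge0}\lambda_n^{k+1}p_n(1)^2
=\sum_{n\ge0}(-1)^{n(k+1)}q^{\frac{(k+1)n(n+1)}2}\left(q^{n^2}-q^{(n+1)^2}\right).
\]
Replacing $n$ by $-n-1$ in the terms coming from $q^{(n+1)^2}$ yields \eqref{EqMain}.
\end{proof}

\begin{remark}
The same computation with $k=0$ proves the pentagonal number theorem, since $K(0,0)=(q)_\infty$. The $p_n$ are the normalized little $q$-Legendre polynomials, but we have used nothing from their theory.
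\end{remark}

\section{Final comments}

The singlet character identity quoted as Theorem 1.1 in \cite{JM} also follows from Section 3. Setting $z=0$ in \eqref{special} gives $\sum_mq^{m^2}e_\ell(m)=q^{2\ell^2}/(q)_\infty$. With this in place of \eqref{outer}, the proof of Proposition \ref{shifted} shows, for $0\le i\le k$, that
\[
\sum_{m_1\ge\dotsb\ge m_k\ge0}\frac{q^{m_1^2+\dotsb+m_k^2+m_{k-i+1}+\dotsb+m_k}}{(q)_{m_1-m_2}\dotsm(q)_{m_{k-1}-m_k}(q)_{m_k}^2}
=\frac1{(q)_\infty}\sum_{n\in\Z}{\rm sgn}(n)q^{(k+1)n^2+in}.
\]
The identity in question is the case $i=k$.

The operator of Section 5 also handles the sum in which the chain of variables is closed into a cycle. Since $K$ is bounded, $T$ is a Hilbert-Schmidt operator, and so $T^k$ has a trace for $k\ge2$. Computing it first in the basis of normalized indicator functions, and then in the basis $p_n$, we find for $k\ge3$ that
\[
\sum_{n_1,\dotsc,n_k\ge0}\frac{q^{n_1n_2+\dotsb+n_{k-1}n_k+n_kn_1+n_1+\dotsb+n_k}}{(q)_{n_1}^2\dotsm(q)_{n_k}^2}
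=\frac1{(q)_\infty^k}\sum_{n\ge0}(-1)^{kn}q^{\frac{kn(n+1)}2}.
\]
We believe this identity was proposed in the closing remarks of \cite{JM2}, and we do not claim its statement as new.

\end{document}
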